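# Taking the Quotient: False Discovery Rate Control for Persistent Homology and Its Sharp Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Persistent homology summarizes a weighted network by its holes and the levels at which they exist. When the weights are estimated, one would like to select holes with false discovery rate (FDR) control. Existing FDR guarantees for networks cover cycle groups, and so do not distinguish a hole from a filled cycle. We give a procedure for the homology groups themselves. It controls the FDR of the reported bars, and that of the reported generators uniformly over all filtration levels. The guarantee holds in finite samples, in every homological degree, and under arbitrary dependence among the edge estimates. We also determine the exact limit of the problem for sparse networks with $d$ nodes and noise level $\sigma$, at levels clear of the noise. If $r=d^\beta$ holes persist for a margin larger than $2\sigma\sqrt{2\log(d/r)}$ on both sides of a level, the procedure finds almost $r$ true classes. Below this margin, no test can tell $r$ holes from none.

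## 1 Introduction

Networks estimated from data describe the coupling of residues in a protein, the co-activity of neurons, and the dependence among variables in a graphical model. Persistent homology is a common summary of their shape (Giusti et al., 2015). One keeps the edges whose weight exceeds a level $\mu$, fills in every clique, and records the range of levels over which each hole exists. These ranges are the bars of the barcode. With noisy weights, a practitioner wants a list of bars, and of cycles locating them, in which only a small fraction are artifacts.

Liang, Liu, Zhou, Zhang and Lu (2024) posed this problem. They introduced the uniform false discovery rate (uFDR) and the KHAN algorithm. Their guarantee is asymptotic, and it assumes weak dependence between edges and sufficiently many strong signals. Their features are elements of the cycle group, without the quotient by boundaries. A filled triangle therefore counts as a feature, and the barcode used in practice is not covered.

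Taking the quotient changes the problem in three ways.

1. A hole asserts that some edges are present and that every possible filling is absent. Missed edges, as well as false edges, cause false discoveries.
2. One wrong edge can cause many false discoveries. If two adjacent hubs are both joined to $d-2$ further nodes, the clique complex is contractible. Missing the edge between the hubs creates $d-3$ holes.
3. The bars are defined by the data, so there is no fixed list of null hypotheses.

We overcome these difficulties with a step-up procedure applied directly to the empirical barcode, and we show that it attains the optimal signal threshold in sparse networks.

### 1.1 Related Work

Fasy et al. (2014) combine a sup-norm confidence band with the stability theorem of Cohen-Steiner, Edelsbrunner and Harer (2007). This controls the probability of any false bar, so the band does not narrow as discoveries accumulate. Bobrowski and Skraba (2023) assign $p$-values to bars using a conjectured universal null law. Vejdemo-Johansson and Mukherjee (2022) test several data sets against simulated nulls, and Bagchi et al. (2026) compare two populations of diagrams. For separate scalar parameters, Gao, Hu and Zhao (2026) study FDR over a continuum of null values.

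Our stability theorem builds on three earlier ideas:

- the interpolation argument behind the cellular Wasserstein stability theorem of Skraba and Turner (2020);
- the induced matchings of Bauer and Lesnick (2015);
- the link between barcodes and minimal spanning acycles (Skraba, Thoppe and Yogeshwaran, 2020).

The calibration follows the e-value versions of the Benjamini–Hochberg procedure (Wang and Ramdas, 2022; Xu, Wang and Ramdas, 2024). The lower bound uses expander codes. It borrows two-sided sensitivity from the adversary method of Ambainis (2002), and a parity device akin to moment matching (Cai and Low, 2011).

### 1.2 Our Contributions

In methodology, we give what is, to our knowledge, the first procedure with proved FDR control for the bars and generators of an estimated barcode. It requires one persistence computation and one rank computation, and it adapts to sparsity.

In theory, we first show that overstated persistence is controlled by the errors on a basis of simplices determined by the true weights (Theorem 4.1). This yields finite-sample FDR and uFDR control with no condition on dependence or signal strength (Theorem 4.2), together with a uniform power guarantee (Theorem 4.3). We then prove a matching lower bound, including the constant, in every degree $k\ge1$ (Theorem 4.4).

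In application, the results cover Ising correlation networks at any temperature and asymptotically linear estimators of Gaussian graphical models (Section 4.4).

### 1.3 Notations

We write $[n]=\{1,\dots,n\}$ and $x_+=\max(x,0)$. The standard normal tail is $\bar\Phi$, and total variation distance is $\mathrm{TV}$. A $k$-simplex is a set of $k+1$ nodes, and $\partial$ is the boundary operator. Homology is taken over an arbitrary fixed field.

## 2 Homological Feature Selection

### 2.1 Graphical Model and Persistent Homology

Each of the $m=\binom d2$ pairs $e$ of nodes has a weight $W^*_e$ and an estimate $\hat W_e$. As in Liang et al. (2024), the *strength* of $e$ is either $|W^*_e|$ or $W^*_e$. Let $G^*(\mu)$ be the graph of pairs with strength greater than $\mu$.

Fix a degree $1\le k\le d-2$. Let $Z(\mu)\supseteq B(\mu)$ be the $k$-cycles and $k$-boundaries of the clique complex of $G^*(\mu)$, and put $H(\mu)=Z(\mu)/B(\mu)$. Both $Z(\mu)$ and $B(\mu)$ lie in the space $\mathcal Z$ of $k$-cycles of the full simplex, which has dimension $\bar J=\binom{d-1}{k+1}$.

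The user chooses a bottom level $\mu_0\in\mathbb R$. There are a basis $z_1,\dots,z_{\bar J}$ of $\mathcal Z$ and numbers $\mu_0\le\ell_i\le u_i$ such that, for all $\mu\ge\mu_0$,
$$
Z(\mu)=\operatorname{span}\{z_i:u_i>\mu\},\qquad B(\mu)=\operatorname{span}\{z_i:\ell_i>\mu\}. \tag{2.1}
$$
The nonempty intervals $[\ell_i,u_i)$ are the *bars*, and $z_i$ is the *generator* of its bar. This is the usual barcode, cut off at $\mu_0$. A hat denotes the same object built from $\hat W$.

### 2.2 False Discoveries

Suppose a procedure reports $R$ intervals. Let $V$ be the least number of them that must be discarded so that the others are contained in distinct true bars. Define
$$
\mathrm{FDP}_{\rm bar}=V/\max(1,R).
$$

Suppose also that, for each window $\mu_0\le\nu\le\mu$, it reports a subspace $\hat U(\nu,\mu)\subseteq\mathcal Z$. The claim is that these cycles exist at level $\mu$ and remain unfilled at level $\nu$. The number of true discoveries is
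$$
T(\nu,\mu)=\operatorname{rank}\big(\hat U(\nu,\mu)\cap Z(\mu)\longrightarrow H(\nu)\big).
$$
We set
$$
\mathrm{uFDP}=\sup_{\mu_0\le\nu\le\mu}\frac{\dim\hat U(\nu,\mu)-T(\nu,\mu)}{\max\{1,\dim\hat U(\nu,\mu)\}},\qquad \mathrm{uFDR}=\mathbb E[\mathrm{uFDP}].
$$
Restricting to $\nu=\mu$ and replacing $H$ by $Z$ gives the criterion of Liang et al. (2024).

## 3 Inferential Analysis for Persistent Homology

The procedure shortens the empirical bars by a width that decreases with the number selected. Put $a=\binom{k+2}{2}$, $\Lambda=2\sqrt{(k+2)\log d}$, and
$$
\psi(x)=\int_0^\Lambda\{\cosh(\lambda x)-1\}\,e^{-\lambda^2/2}\,\frac{d\lambda}{(1+\lambda)^2}.
$$
This function is even and convex, vanishes at $0$, and increases to infinity on $[0,\infty)$. For $2\le x\le\Lambda$, integrating over $[x-1,x]$ gives $\psi(x)\ge e^{x^2/2}/\{5(1+x)^2\}$. Hence
$$
\psi^{-1}(y)\le(1+o(1))\sqrt{2\log y}\qquad\text{as } y\to\infty \text{ with } y\le d^{k+3}. \tag{3.1}
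$$

**Algorithm 1 (Barcode selection with FDR control).**

*Input:* estimates $\hat W$, a noise scale $\hat\sigma$, a bottom level $\mu_0$, and an FDR level $q\in(0,1)$.

1. Compute the empirical bars and their generators.
2. Put $t_0=\psi^{-1}(2m/q)$ and $\hat J=\dim\hat Z(\mu_0-2\hat\sigma t_0)$. For $1\le r\le\hat J$, set
$$
h_r=\hat\sigma\min\Big\{t_0,\ \psi^{-1}\Big(\frac{4a\hat J}{qr}\Big)\Big\}.
$$
3. Let $R$ be the largest $r$ such that at least $r$ empirical bars are longer than $2h_r$. Report these bars, shortened by $h_R$ at both ends.
4. For each window, let $R(\nu,\mu)$ be the largest $r$ such that at least $r$ empirical bars contain $[\nu-h_r,\mu+h_r]$. Report the span $\hat U(\nu,\mu)$ of their generators.

If no $r$ qualifies, the count is zero and nothing is reported.

There are at most $\hat J$ empirical bars, and $h_r$ is nonincreasing. So Steps 3 and 4 select exactly $R$ and $R(\nu,\mu)$ bars. Several degrees can be handled together by dividing $q$ among them.

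## 4 Theoretical Results

### 4.1 One-Sided Stability

For a simplex $\tau$, let $w(\tau)$ be the larger of $\mu_0$ and the smallest strength of an edge of $\tau$. For $\mu\ge\mu_0$, the simplex $\tau$ is a clique of $G^*(\mu)$ exactly when $w(\tau)>\mu$.

**Theorem 4.1 (One-sided stability).** *There are $k$-simplices $A_1,\dots,A_{\bar J}$ and $(k+1)$-simplices $D_1,\dots,D_{\bar J}$, depending only on $W^*$, with the following properties.*

*(i) For every real $\mu$, exactly $\dim Z(\mu)$ of the $A_i$ and $\dim B(\mu)$ of the $D_i$ are cliques of $G^*(\mu)$. For $\mu\ge\mu_0$, the space $Z(\mu)$ consists of the cycles with zero coefficient on every $A_i$ with $w(A_i)\le\mu$, and $B(\mu)=\operatorname{span}\{\partial D_i:w(D_i)>\mu\}$.*

*(ii) For any $\hat W$, the pairs $(\hat u_i,\hat\ell_i)$ can be indexed so that, for every nondecreasing convex $f$,*
$$
\sum_i f(\hat u_i-u_i)\le\sum_i f\big(\hat w(A_i)-w(A_i)\big),\qquad
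\sum_i f(\ell_i-\hat\ell_i)\le\sum_i f\big(w(D_i)-\hat w(D_i)\big).
$$

The cellular stability theorem sums over all simplices of dimensions $k$ and $k+1$. Here only $2\bar J$ simplices appear, fewer by a factor of order $d$. They do not depend on the noise, so expectations can be taken term by term.

### 4.2 FDR Control and Power

Our only assumption concerns the edges one at a time.

**Assumption 1.** There are constants $\sigma>0$, $\kappa\ge1$, $\eta\ge0$ and an event $\mathcal A$ of probability at least $1-\eta$ on which $\hat\sigma\ge\sigma$. The errors $\xi_e=(\hat W_e-W^*_e)/\sigma$ satisfy
$$
\mathbb E\big[e^{\lambda\xi_e}\mathbf 1_{\mathcal A}\big]\le\kappa e^{\lambda^2/2}\qquad\text{for all } e \text{ and } |\lambda|\le\Lambda .
$$

For sub-Gaussian errors with known scale, $\kappa=1$ and $\eta=0$, whatever their joint law.

**Theorem 4.2 (FDR and uFDR control).** *Under Assumption 1, for every $W^*$, Algorithm 1 satisfies*
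$$
\mathbb E\big[\max\{\mathrm{FDP}_{\rm bar},\ \mathrm{uFDP}\}\big]\le\kappa q+\eta .
$$

**Theorem 4.3 (Uniform power).** *Suppose Assumption 1 holds with $\hat\sigma=\sigma$. Let $N$ be the number of cliques with $k+1$ or $k+2$ nodes in $G^*(\mu_0-3\sigma t_0)$. For $0<\delta\le1/2$, put*
$$
g_r=\sigma\,\psi^{-1}\Big(\frac{8aN}{q\delta^2r}\Big).
$$
*With probability at least $1-\eta-\kappa(q/2+\delta)$, the following hold for all $r\ge1$ and all windows.*

*(i) If $r$ true bars are longer than $4g_r$, then $R\ge(1-\delta)r$.*

*(ii) If $r$ true bars contain $[\nu-2g_r,\mu+2g_r]$, then $R(\nu,\mu)\ge(1-\delta)r$.*

For example, suppose the nonzero weights form a graph of bounded degree and $\mu_0\ge3\sigma t_0$. Then $N=O(d)$. If $r$ is of order $d$ and $q,\delta$ are fixed, lifetimes of order $\sigma$ suffice. A sup-norm band has width of order $\sigma\sqrt{\log d}$ in the same situation.

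### 4.3 The Sharp Threshold

Fix $k\ge1$, $C>0$, $\beta\in[0,1)$ and $\rho>0$. Put
$$
r=\lfloor d^\beta\rfloor,\qquad \gamma=\sigma\sqrt{\rho\log d},\qquad \mu_0=7\sigma\sqrt{\log d},
$$
and take any level $\mu\ge\mu_0+\gamma$. Let $\mathcal S$ be the set of nonnegative weight vectors whose nonzero entries form a graph with at most $Cd$ cliques on $k+1$ or $k+2$ nodes. Define
$$
\mathcal S_0=\{W^*\in\mathcal S:H(\mu)=0\},\qquad
\mathcal S_1=\{W^*\in\mathcal S:\text{at least } r \text{ bars contain } [\mu-\gamma,\mu+\gamma]\}.
$$

**Theorem 4.4 (Sharp threshold).** *Let $d\to\infty$.*

*(a) Let $\rho>8(1-\beta)$, and let Assumption 1 hold with $\hat\sigma=\sigma$, $\kappa=O(1)$ and $\eta=o(1)$. Then Algorithm 1 with $q=1/\log d$ has $\mathrm{uFDR}\to0$ uniformly over all $W^*$, and $T(\mu,\mu)\ge(1-o_P(1))\,r$ uniformly over $\mathcal S_1$.*

*(b) Let $\rho<8(1-\beta)$, and let the errors be independent $N(0,\sigma^2)$. Then every test $\varphi$ satisfies*
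$$
\sup_{\mathcal S_0}\mathbb P(\varphi=1)+\sup_{\mathcal S_1}\mathbb P(\varphi=0)\ge1-o(1).
$$
*Consequently, consider any procedure whose FDR at level $\mu$ is at most $q$ on $\mathcal S$. For some $W^*\in\mathcal S_1$, it makes no discovery at level $\mu$ with probability at least $1-q-o(1)$.*

The critical margin is therefore
$$
\gamma^*=2\sigma\sqrt{2\log(d/r)} .
$$
For $r$ signals among $d$ separate means, the FDR boundary is half as large (Arias-Castro and Chen, 2017). In that problem, for $\beta>0$, the presence of signals can also be detected well below the FDR boundary (Donoho and Jin, 2004). For holes there is no such gap: detecting any is as hard as finding almost $r$.

### 4.4 Gaussian Graphical Model and Ising Model

**Proposition 4.5.**

*(i) Let $X\in\{-1,1\}^d$ have any distribution, and let $W^*_{uv}=\mathbb E[X_uX_v]$. Let $\hat W_{uv}$ be the corresponding average over $n$ independent samples. Then Assumption 1 holds with $\hat\sigma=\sigma=n^{-1/2}$, $\kappa=1$ and $\eta=0$.*

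*(ii) Suppose $\hat W_e-W^*_e=n^{-1}\sum_{i=1}^n\zeta_i(e)+\Delta_e$. For each $e$, let the $\zeta_i(e)$ be i.i.d. and centered with variance $\sigma_e^2$, and let $\zeta_i(e)/\sigma_e$ have uniformly bounded sub-exponential norm. Suppose $\log^3d=o(n)$ and*
$$
\max_e\frac{|\Delta_e|}{\sigma_e}=o_P\big((n\log d)^{-1/2}\big),\qquad \max_e\Big|\frac{\hat\sigma_e}{\sigma_e}-1\Big|=o_P(1/\log d).
$$
*Then Assumption 1 holds with $\hat\sigma=\max_e\hat\sigma_e/\sqrt n$, $\kappa=1+o(1)$ and $\eta=o(1)$.*

Part (i) covers the Ising correlation network of Liang et al. (2024), whose weights differ from these by a constant, with no restriction on temperature or graph structure. Expansions as in (ii) are standard for debiased precision matrix estimators (Janková and van de Geer, 2015). Neither part requires a condition on the dependence between edges.

## 5 Conclusion

The bars and generators of an estimated network can be selected with finite-sample FDR control, uniformly over levels and under arbitrary dependence. For sparse networks the procedure is optimal, including the constant.

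The validity result holds for every network and every bottom level. The sharp constant is proved only for the class in Section 4.3, which allows hub nodes. We do not determine the optimal constant for dense networks or for levels within the noise.

# Supplementary Material

Section A proves the stability theorem. Section B proves the FDR and power results. Section C proves the sharp threshold, and Section D treats graphical models.

## A Proof of Theorem 4.1

### A.1 Diagrams of Two Filtrations

A *filtration* of $\mathcal Z$ is a family of subspaces $\operatorname{span}\{v_i:y_i>\mu\}$, $\mu\in\mathbb R$, where $(v_i)$ is a basis and the $y_i$ are real.

Any two flags in a finite-dimensional space have a common adapted basis. Hence any two filtrations $P,Q$ can be written in the form (2.1), now without the requirement $\ell_i\le u_i$. Their *diagram* is the multiset of the $\bar J$ points $(u_i,\ell_i)$. It does not depend on the basis, because
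$$
\#\{i:u_i>\mu,\ \ell_i>\nu\}=\dim\big(P(\mu)\cap Q(\nu)\big).
$$

**Lemma A.1.** *Suppose $P'(\mu)\subseteq P(\mu)$ and $Q'(\mu)\supseteq Q(\mu)$ for all $\mu$. Then the diagrams of $(P,Q)$ and $(P',Q')$ can be indexed so that $u'_i\le u_i$ and $\ell'_i\ge\ell_i$ for all $i$.*

*Proof.* First keep $Q$ fixed. For a value $\ell$, let $Q(\ell-)$ denote $Q$ at a level just below $\ell$. The number of points with $\ell_i=\ell$ and $u_i>\mu$ is the dimension of the image of $P(\mu)\cap Q(\ell-)$ in $Q(\ell-)/Q(\ell)$.

This number cannot increase when $P$ is replaced by $P'$. The total number of points with $\ell_i=\ell$ is unchanged. Matching these points in sorted order therefore preserves second coordinates and does not increase first coordinates.

Now keep $P'$ fixed and replace $Q$ by $Q'$. The same argument, with the two filtrations exchanged, preserves first coordinates and does not decrease second coordinates. ∎

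### A.2 Choice of the Simplices

Order the $k$-simplices by increasing minimum true edge strength. Retain a simplex when its coefficient functional on $\mathcal Z$ is independent of those already retained. This gives $A_1,\dots,A_{\bar J}$, whose functionals $\phi_1,\dots,\phi_{\bar J}$ form a basis of the dual of $\mathcal Z$.

Order the $(k+1)$-simplices by decreasing minimum true edge strength. Retain a simplex when its boundary is independent of the boundaries already retained. The full simplex is acyclic, so this gives $D_1,\dots,D_{\bar J}$ whose boundaries form a basis of $\mathcal Z$.

In each ordering, the retained elements of an initial segment span that segment. The space $Z(\mu)$ is the common kernel of the functionals of the non-cliques of $G^*(\mu)$. The space $B(\mu)$ is spanned by the boundaries of the cliques. Both families are initial segments, which proves (i).

### A.3 Interpolation

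For $x,y\in\mathbb R^{\bar J}$, define the filtrations
$$
P_x(\mu)=\bigcap_{i:\,x_i\le\mu}\ker\phi_i,\qquad Q_y(\mu)=\operatorname{span}\{\partial D_i:y_i>\mu\}.
$$
Take $x_i=w(A_i)$ and $y_i=w(D_i)$. By (i), the diagram of $(P_x,Q_y)$ is $\{(u_i,\ell_i)\}$. Put $\hat x_i=\hat w(A_i)$ and $\hat y_i=\hat w(D_i)$, and move linearly from $(x,y)$ to $(\hat x,\hat y)$ over the time interval $[0,1]$.

An ordering of the $\phi_i$ and an ordering of the $\partial D_i$ determine two complete flags. A common adapted basis gives a permutation $\pi$ with the following property: for every $(x',y')$ weakly compatible with these orderings, the diagram is $\{(x'_i,y'_{\pi(i)})\}$.

The time interval splits into finitely many closed pieces, on each of which one pair of orderings is compatible. On each piece the diagram points move linearly. At a junction, the two descriptions give the same multiset. We can therefore join the pieces into $\bar J$ continuous paths, running from $(u_i,\ell_i)$ to endpoints $(\tilde u_i,\tilde\ell_i)$.

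At all but finitely many times, the velocities of the first coordinates are a rearrangement of $(\hat x_i-x_i)_i$. Those of the second coordinates are a rearrangement of $(\hat y_i-y_i)_i$. Jensen's inequality in time gives, for every convex $f$,
$$
\sum_i f(\tilde u_i-u_i)\le\sum_i f(\hat x_i-x_i),\qquad \sum_i f(\ell_i-\tilde\ell_i)\le\sum_i f(y_i-\hat y_i). \tag{A.1}
$$

Finally, for $\mu\ge\mu_0$,
$$
\hat Z(\mu)\subseteq P_{\hat x}(\mu),\qquad \hat B(\mu)\supseteq Q_{\hat y}(\mu).
$$
Indeed, $P_{\hat x}$ imposes only some of the constraints defining $\hat Z$, and $Q_{\hat y}$ uses only some of the generators of $\hat B$. For $\mu<\mu_0$, take all four spaces to be $\mathcal Z$.

Lemma A.1 now gives an indexing with $\hat u_i\le\tilde u_i$ and $\hat\ell_i\ge\tilde\ell_i$. For nondecreasing $f$, part (ii) follows from (A.1). ∎

## B Proofs of Theorems 4.2 and 4.3

Assumption 1 and the definition of $\psi$ give $\mathbb E[\psi(\xi_e)\mathbf 1_{\mathcal A}]\le\kappa$. Let
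$$
\mathcal G=\mathcal A\cap\Big\{\max_e|\xi_e|\le t_0\Big\}.
$$
Markov's inequality and a union bound give
$$
\mathbb P(\mathcal G^c)\le\eta+\frac{m\kappa}{\psi(t_0)}=\eta+\frac{\kappa q}{2}. \tag{B.1}
$$

For a simplex $\tau$, put $\epsilon(\tau)=|\hat w(\tau)-w(\tau)|/\sigma$. Absolute values, minima and truncation at $\mu_0$ do not increase sup-norm errors. Thus
$$
\epsilon(\tau)\le\max_{e\subseteq\tau}|\xi_e|,\qquad \psi(\epsilon(\tau))\le\sum_{e\subseteq\tau}\psi(\xi_e). \tag{B.2}
$$
Put $\mu_*=\mu_0-\sigma t_0$. On $\mathcal G$, any simplex that is not a clique of $G^*(\mu_*)$ has $w(\tau)=\hat w(\tau)=\mu_0$, and hence $\epsilon(\tau)=0$.

### B.1 Proof of Theorem 4.2

Let $J=\dim Z(\mu_*)$. Let $\mathcal C$ be the set of those $A_i$ and $D_i$ that are cliques of $G^*(\mu_*)$. This set is deterministic, and $|\mathcal C|\le2J$ by Theorem 4.1(i). Define
$$
\mathcal E=\frac1{2aJ}\sum_{\tau\in\mathcal C}\sum_{e\subseteq\tau}\psi(\xi_e),
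$$
with $\mathcal E=0$ if $J=0$. Each simplex in $\mathcal C$ has at most $a$ edges, so $\mathbb E[\mathcal E\mathbf 1_{\mathcal A}]\le\kappa$.

Work on $\mathcal G$. There $G^*(\mu_*)\subseteq\hat G(\mu_0-2\hat\sigma t_0)$, so $J\le\hat J$. By (B.2),
$$
\sum_i\big\{\psi(\epsilon(A_i))+\psi(\epsilon(D_i))\big\}\le2a\hat J\mathcal E. \tag{B.3}
$$

Call one of the simplices $A_i,D_i$ *$r$-bad* if $\sigma\epsilon(\tau)>h_r$. With the indexing of Theorem 4.1(ii), call an index $i$ *$r$-bad* if $\hat u_i-u_i>h_r$ or $\ell_i-\hat\ell_i>h_r$. We claim that, for every $1\le r\le\hat J$,
$$
\#\{r\text{-bad simplices}\}\le\frac{qr\mathcal E}{2},\qquad \#\{r\text{-bad indices}\}\le\frac{qr\mathcal E}{2}. \tag{B.4}
$$

If $h_r=\hat\sigma t_0$, no simplex is bad. Theorem 4.1(ii) with $f(x)=(x-h_r)_+$ then shows that no index is bad.

Otherwise $\psi(h_r/\sigma)\ge4a\hat J/(qr)$, and the first bound follows from (B.3). The second follows from (B.3) and Theorem 4.1(ii) with $f(x)=\psi(x_+/\sigma)$. This proves (B.4).

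**Bars.** If a selected index $i$ is not $R$-bad, then
$$
[\hat\ell_i+h_R,\ \hat u_i-h_R)\subseteq[\ell_i,u_i).
$$
Distinct indices give distinct true bars. Hence $\mathrm{FDP}_{\rm bar}\le q\mathcal E/2$.

**Generators.** Fix a window with $r=R(\nu,\mu)\ge1$, and write $h=h_r$ and $\hat U=\hat U(\nu,\mu)$. The selected bars satisfy $\mu_0\le\hat\ell_i\le\nu-h$ and $\hat u_i>\mu+h$. By (2.1),
$$
\hat U\subseteq\hat Z(\mu+h),\qquad \hat U\cap\hat B(\nu-h)=0 .
$$
Let $n_A$ and $n_D$ be the numbers of $r$-bad simplices among the $A_i$ and the $D_i$.

If $w(A_i)\le\mu$ and $A_i$ is not bad, then $\hat w(A_i)\le\mu+h$, so $\phi_i$ vanishes on $\hat U$. By Theorem 4.1(i), at most $n_A$ further linear conditions force an element of $\hat U$ into $Z(\mu)$. Thus
$$
\dim(\hat U\cap Z(\mu))\ge r-n_A.
$$

If $w(D_i)>\nu$ and $D_i$ is not bad, then $\partial D_i\in\hat B(\nu-h)$. So $B(\nu)$ lies in the sum of $\hat B(\nu-h)$ and a space of dimension at most $n_D$. Thus
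$$
\dim(\hat U\cap B(\nu))\le n_D.
$$

It follows that $T(\nu,\mu)\ge r-n_A-n_D$. By (B.4), the false discovery proportion in this window is at most $q\mathcal E/2$. The bound is the same for every window.

We have shown that
$$
\max\{\mathrm{FDP}_{\rm bar},\mathrm{uFDP}\}\le\mathbf 1_{\mathcal G^c}+\tfrac q2\,\mathcal E\,\mathbf 1_{\mathcal A}.
$$
Taking expectations and using (B.1) proves the theorem. ∎

### B.2 Proof of Theorem 4.3

If $N=0$ there are no true bars, so assume $N\ge1$. On $\mathcal G$ we have $\hat G(\mu_0-2\sigma t_0)\subseteq G^*(\mu_0-3\sigma t_0)$, and so $\hat J\le N$. Moreover, every $k$- or $(k+1)$-simplex with $\epsilon(\tau)>0$ is among the $N$ cliques in the statement.

By (B.1), (B.2) and Markov's inequality, with the stated probability both $\mathcal G$ and
$$
\sum_{\dim\tau\in\{k,k+1\}}\psi(\epsilon(\tau))\le aN/\delta
$$
hold.

Theorem 4.1 is deterministic, so we may apply it with $W^*$ and $\hat W$ exchanged. Take $f(x)=\psi(x_+/\sigma)$ and bound the right-hand sides by the last display. For every $r$, all but at most
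$$
\frac{aN}{\delta\,\psi(g_r/\sigma)}\le\delta r
$$
indices satisfy both $\hat u_i\ge u_i-g_r$ and $\hat\ell_i\le\ell_i+g_r$.

Put $r'=\lceil(1-\delta)r\rceil\ge r/2$. In case (i), at least $r'$ empirical bars are longer than $2g_r$. In case (ii), at least $r'$ empirical bars contain $[\nu-g_r,\mu+g_r]$. Since
$$
h_{r'}\le\sigma\psi^{-1}\Big(\frac{8aN}{qr}\Big)\le g_r,
$$
the value $r'$ qualifies in Step 3 or Step 4 of the algorithm, respectively. ∎

## C Proof of Theorem 4.4

### C.1 The Upper Bound

The uFDR statement follows from Theorem 4.2.

By (3.1), $t_0\le(2+o(1))\sqrt{\log d}$, so $\mu_0-3\sigma t_0>0$ for large $d$. Hence $N\le Cd$ on $\mathcal S$. Taking $\delta=1/\log d$ and using (3.1) again,
$$
2g_r\le(1+o(1))\,\sigma\sqrt{8(1-\beta)\log d}<\gamma .
$$
Theorem 4.3 gives $R(\mu,\mu)\ge(1-\delta)r$ with probability $1-o(1)$ on $\mathcal S_1$. Since $T(\mu,\mu)\ge(1-\mathrm{uFDP})R(\mu,\mu)$, part (a) follows.

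For part (b), we construct two priors with nearly the same law of the data. One produces no holes and the other produces at least $r$.

### C.2 A Block That Hides One Kernel Vector

We use a standard property of random biregular bipartite expanders (Sipser and Spielman, 1996). There are constants $c$ and $\delta_0>0$ such that, for every large even $L$, some $(L/2)\times L$ zero-one matrix $\Gamma$ has the following properties:

- each row has at most $c$ ones;
- every nonempty set of at most $\delta_0L$ columns is met by some row exactly once.

Over any field, every nonzero vector of $\ker\Gamma$ therefore has more than $\delta_0L$ nonzero entries.

Consider pairs $(I,j)$, where $I\subseteq[L]$ indexes a basis of the column space of $\Gamma$ and $j\notin I$. Each $I$ has at least $L/2$ choices of $j$. The set $I$ supports no nonzero vector of $\ker\Gamma$, while $I\cup\{j\}$ supports exactly one line of $\ker\Gamma$. Deleting an element from $I\cup\{j\}$ leaves a basis exactly when that element is in the support of the line.

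By averaging, some coordinate $i_0$ lies in the support of this line for at least a fraction $\delta_0$ of all pairs. Call these pairs *admissible*, and draw $(I,j)$ uniformly among them. An *inactive block* is the random set $O=I$. An *active block* is the random set $O=I\cup\{j\}$.

Suppose that for each $i\in[L]$ we observe an independent normal variable with variance $\sigma^2$. Its mean is $\mu-\gamma$ if $i\in O$, and $\mu+\sigma$ otherwise. Let $P_{\rm act}$ and $P_{\rm in}$ be the laws of these observations for the two kinds of block. Put
$$
\varepsilon=2\bar\Phi\Big(\frac{\gamma+\sigma}{2\sigma}\Big)=d^{-\rho/8+o(1)} .
$$

**Lemma C.1.** $\mathrm{TV}(P_{\rm act},P_{\rm in})\le2(\varepsilon\delta_0L)^{-1/2}$.

*Proof.* The minimum of the two normal densities has mass $\varepsilon$. So each density is a mixture, with weight $\varepsilon$ on a common component. Let $E\subseteq[L]$ contain each element independently with probability $\varepsilon$, independently of $(I,j)$. The observations can be generated from $(E,O\setminus E)$ by a kernel that does not depend on the kind of block. It suffices to compare the two laws of $(E,O\setminus E)$.

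Suppose $j$ is uniform on a fixed set $Q$ and independent of $E$. The likelihood ratio of $E\cup\{j\}$ to $E$ is $|E\cap Q|/(\varepsilon|Q|)$, whose variance is at most $1/(\varepsilon|Q|)$. Therefore
$$
\mathrm{TV}(E\cup\{j\},E)\le\tfrac12(\varepsilon|Q|)^{-1/2}. \tag{C.1}
$$

For an active block, condition on $O=I\cup\{j\}$. Admissibility depends only on this set. So $j$ is uniform on the support of its kernel line, which has more than $\delta_0L$ elements. By (C.1), replacing $E$ by $E\cup\{j\}$ changes the law by at most $\frac12(\varepsilon\delta_0L)^{-1/2}$.

For an inactive block, condition on $O=I$. Then $j$ is uniform on $Q_I=\{j:(I,j)\text{ is admissible}\}$, and the probability of $I$ is proportional to $|Q_I|$. Hence
$$
\mathbb E|Q_I|^{-1}\le\frac{\#\{\text{bases}\}}{\#\{\text{admissible pairs}\}}\le\frac{2}{\delta_0L}.
$$
By (C.1) and Jensen's inequality, the same replacement changes the law by at most $(2\varepsilon\delta_0L)^{-1/2}$.

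After the replacement, both experiments observe $(E\cup\{j\},\,I\setminus E)$. The triangle inequality completes the proof. ∎

### C.3 From Blocks to Holes

Put $\omega=1-\beta-\rho/8>0$ and $K=\lceil2/\omega\rceil$. We combine $K$ blocks $O_1,\dots,O_K$ into a *unit*. Start with a wedge of circles indexed by $(b,i)\in[K]\times[L]$, and attach three kinds of discs:

1. for each $b$ and each nonzero row of $\Gamma$, a disc along the product of the circles $(b,i)$ with $i$ in that row;
2. for each $b<K$, a disc along circle $(b,i_0)$ followed by the reverse of circle $(b+1,i_0)$;
3. for each $(b,i)$, a disc along that circle, called its *cap*.

The attaching words have bounded length, so this complex has a triangulation with $O(KL)$ simplices. After a fixed number of barycentric subdivisions, it is the clique complex of its graph. We may also assume that each cap contains an edge whose two triangles lie in the interior of the cap. Call this edge the *switch* of the cap. Deleting a switch from the graph turns its cap into an annulus that retracts onto the circle.

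Delete the switches $(b,i)$ with $i\in O_b$. By cellular cohomology, the first cohomology of the resulting complex is
$$
\big\{(x_1,\dots,x_K):\ x_b\in\ker\Gamma,\ \ \operatorname{supp}x_b\subseteq O_b,\ \ x_1(i_0)=\dots=x_K(i_0)\big\}.
$$
An inactive block forces $x_b=0$. An active block allows one line, on which coordinate $i_0$ is nonzero. Thus the first Betti number is $1$ if all $K$ blocks are active, and $0$ otherwise. The first homology is generated by the circles.

To obtain degree $k$, join the graph with $k-1$ pairs of nonadjacent nodes. This suspends the clique complex $k-1$ times and moves the homology from degree $1$ to degree $k$. The number of simplices remains $O(KL)$.

Take $M=\lceil2^Kr\log d\rceil$ disjoint units. Choose an even $L=d^{1-\beta+o(1)}$ such that, with all switches present, they have at most $\min(C,1)\,d$ simplices in total. Add isolated nodes to reach $d$ nodes. Assign weights as follows.

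| Pair of nodes | Weight |
|---|---|
| switch $(b,i)$ with $i\in O_b$ | $\mu-\gamma$ |
| any other switch | $\mu+\sigma$ |
| any other edge of a unit | $\mu+\gamma+\sigma$ |
| any remaining pair | $0$ |

These weights belong to $\mathcal S$. The graphs $G^*(\mu)$ and $G^*(\mu-\gamma)$ coincide, and they omit exactly the switches in the sets $O_b$. The suspended circles are already present in $G^*(\mu+\gamma)$. Hence both $\dim H(\mu)$ and the number of bars containing $[\mu-\gamma,\mu+\gamma]$ equal the number of units whose blocks are all active.

### C.4 The Two Priors

Generate the units independently. Under $\Pi_0$, the set of inactive blocks in a unit is uniform among the subsets of $[K]$ of odd size. Under $\Pi_1$, it is uniform among those of even size. Given this set, draw the blocks independently as in Section C.2.

Under $\Pi_0$, every unit has an inactive block, so $W^*\in\mathcal S_0$.

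Under $\Pi_1$, the number of fully active units is binomial with mean $2^{1-K}M\ge2r\log d$. By Chebyshev's inequality, $W^*\in\mathcal S_1$ with probability $1-o(1)$.

Only the observations on switches have laws that depend on the blocks. For one unit, the difference between their laws under $\Pi_1$ and $\Pi_0$ is the signed measure
$$
2^{1-K}\,(P_{\rm act}-P_{\rm in})^{\otimes K}.
$$
The total variation distance for one unit is therefore $\mathrm{TV}(P_{\rm act},P_{\rm in})^K$. Since $\varepsilon L=d^{\omega+o(1)}$, Lemma C.1 bounds the distance between the two laws of the entire data by
$$
M\,\mathrm{TV}(P_{\rm act},P_{\rm in})^K\le d^{\beta-K\omega/2+o(1)}\le d^{\beta-1+o(1)}\longrightarrow0 .
$$
This proves the testing bound.

Finally, when $H(\mu)=0$, any discovery at level $\mu$ makes the false discovery proportion equal to one. A procedure with FDR at most $q$ thus makes a discovery with probability at most $q$ throughout $\mathcal S_0$. Applying the testing bound to this event proves the last assertion. ∎

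## D Proof of Proposition 4.5

Part (i) is Hoeffding's lemma, because $X_uX_v\in[-1,1]$.

For part (ii), choose $\delta_n\to0$ slowly enough that the event
$$
\mathcal A=\Big\{\max_e\frac{|\Delta_e|}{\sigma_e}\le\frac{\delta_n}{\sqrt{n\log d}},\quad \max_e\Big|\frac{\hat\sigma_e}{\sigma_e}-1\Big|\le\frac{\delta_n}{\log d}\Big\}
$$
has probability $1-o(1)$. Put $\sigma=(1-\delta_n/\log d)\max_e\sigma_e/\sqrt n$. Then $\hat\sigma\ge\sigma$ on $\mathcal A$.

For $|\lambda|\le\Lambda$, set $\lambda_e=\lambda\sigma_e/(\sigma\sqrt n)$. Since $\Lambda^2=O(\log d)$, we have $\lambda_e^2\le\lambda^2+O(\delta_n)$. The sub-exponential bound and $\log^3d=o(n)$ give, uniformly in $e$ and $\lambda$,
$$
\log\mathbb E\exp\Big\{\frac{\lambda}{n\sigma}\sum_i\zeta_i(e)\Big\}=\frac{\lambda_e^2}{2}+O\Big(\frac{|\lambda_e|^3}{\sqrt n}\Big)\le\frac{\lambda^2}{2}+o(1).
$$
On $\mathcal A$, we also have $|\lambda\Delta_e|/\sigma=O(\delta_n)$. Assumption 1 follows with $\kappa=1+o(1)$. ∎
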